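# Pathwise stochastic integration without the continuum hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the stochastic integral of an arbitrary predictable integrand simultaneously under all continuous semimartingale measures. The construction works in ZFC, and on path space it yields a Borel, non-anticipating functional. For real continuous local martingales the integral is the almost sure limit of explicit non-anticipating sums, for every locally square-integrable integrand. The construction extends to semimartingales whose jump variance rate satisfies any prescribed superlinear integrability condition. That condition cannot be dropped: over all martingales with absolutely continuous characteristics, even the integral of the indicator of a fixed open set need not be a Borel function of the path.

## 1. Introduction

The Itô integral is defined under one measure at a time. Functional Itô calculus under model uncertainty, second-order BSDEs and robust hedging involve uncountably many mutually singular measures. They call for an *aggregator*: a single process that is a version of the integral under each of these measures.

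### Previous results

- Bichteler [1] and Karandikar [4] construct an aggregator over all semimartingale measures when the integrand is the left limit of a càdlàg process. Oberhauser [9] builds his functional Itô calculus on this integral. He notes that integrands from martingale representation need not have this regularity, and asks for more general aggregation results.
- Denis and Martini [3] treat the closure of the simple integrands in a capacity norm. The model-free integral of Perkowski and Prömel also stops short of general square-integrable integrands [10, Remark 3.8].
- Soner, Touzi and Zhang [14] allow general integrands, but only "separable" families of measures.
- The strongest result is due to Nutz [8]. He treats all predictable integrands, provided one increasing process dominates the characteristics under all the measures. His proof uses Mokobodzki's medial limits. These exist under the continuum hypothesis, but their existence is not provable in ZFC [5]. The resulting integral is non-constructive and is only shown to be universally measurable.

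As a result, aggregation statements for second-order BSDEs are made under additional axioms of set theory; see for example [7, 11, 13].

### New results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0})$ be any filtered measurable space, not necessarily completed. Let $X$ be an adapted càdlàg $\mathbb R^d$-valued process. Under a measure $P$, stochastic calculus refers to the usual augmentation, and $(H\cdot X)^P$ denotes the integral started at $0$. All results are proved in ZFC.

**Theorem A.** *For every predictable $\mathbb R^d$-valued process $H$ there is a predictable process $I$ such that*
$$I=(H\cdot X)^P\quad P\text{-a.s.}$$
*for every $P$ under which $X$ is a continuous semimartingale and $H$ is $X$-integrable.*

No domination of the drift is assumed. On path space with its raw filtration, $I$ is Borel and non-anticipating. Wherever Nutz's theorem is invoked for a continuous integrator, Theorem A can replace it.

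For local martingales there is a formula. Let $X$ be a real continuous local martingale with $Q=[X]$. Let $H$ be progressively measurable with $\int_0^tH^2dQ<\infty$ for all $t$. For $n\ge1$ and $k\ge0$ put
$$\sigma^n_i=\inf\{t:Q_t\ge i2^{-n}\},\qquad H^n=\sum_{i\ge1}\Big(2^n\int_{\sigma^n_{i-1}}^{\sigma^n_i}H\,dQ\Big)1_{(\sigma^n_i,\sigma^n_{i+1}]},$$
$$E^n_t=2^{-n}t+\int_0^t\sup_{j\ge n}|H^j-H|^2\,dQ,\qquad \tau_{n,k}=\inf\{t:E^n_t\ge2^{-k}\},\qquad\tau_{0,k}=0,$$
$$L^m=\sum_{\substack{n+k=m\\ n\ge1,\ k\ge0}}1_{(\tau_{n-1,k+1},\,\tau_{n,k}]}\sum_{j\ge1}1_{(\tau_{j-1,k+1},\,\tau_{j,k+1}]}H^j .$$
Each $L^m$ is a predictable step process, so $L^m\cdot X$ is a finite sum on compact intervals.

**Theorem B.** *Almost surely, $L^m\cdot X\to H\cdot X$ locally uniformly.*

Since $Q$ can be computed from the path of $X$ [4], the formula involves only the paths of $H$ and $X$. In particular, a single Borel map $L^2[0,1]\times C[0,1]\to C[0,1]$ sends $(H,W)$ to $\int H\,dW$ almost surely, for every Brownian motion $W$ and every such $H$ on every filtered probability space.

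For a semimartingale with jump compensator $\nu$, define the *jump variance rate* $\gamma$, when it exists, by $(|x|^2\wedge1)*\nu=\int_0^\cdot\gamma_s\,ds$.

**Theorem C.**

1. *Fix a nondecreasing unbounded function $\psi:[0,\infty)\to[0,\infty)$. Every bounded predictable $H$ has an optional aggregator over the family of all semimartingale measures under which either $X$ has locally summable jumps, or $\gamma$ exists and $\int_0^t\gamma\,\psi(\gamma)\,ds<\infty$ a.s. for all $t$.*
2. *There is an open set $O\subset(0,1)$ with the following property. No Borel function $F:D[0,1]\to\mathbb R$ satisfies $F(X)=\int_0^11_O\,dX$ a.s. for all square-integrable martingales $X$ with absolutely continuous $\langle X\rangle$.*

Part 1 covers all Lévy processes and all Itô semimartingales with locally bounded characteristics. The laws in part 2 satisfy Nutz's assumption with the dominating process $t$. So his theorem in full generality has no Borel version, and $\psi$ cannot be omitted from part 1. We do not decide whether ZFC provides a merely universally measurable aggregator for these remaining laws.

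## 2. The antidiagonal construction

Suppose $Y^n\to Y$, and that we can see the size of the error along each path but have no rate that is uniform over the measures. Choosing $n$ after seeing the whole path destroys the martingale estimates. We instead build countably many adapted approximations $Z^k$ and paste them together, using each one only on an interval where it is accurate.

A *gauge* is a sequence $(E^n)_{n\ge1}$ of finite, adapted, right-continuous, nondecreasing processes with $E^n_0=0$ such that
$$dE^{n+1}\le dE^n,\qquad E^n_t>0\ \text{ for }t>0,\qquad \lim_nE^n_t=0 .$$
Given positive numbers $\varepsilon_k\downarrow0$, $k\ge0$, define the stopping times
$$\tau_{n,k}=\inf\{t:E^n_t\ge\varepsilon_k\},\qquad\tau_{0,k}=0.$$
They increase to $\infty$ in $n$ and decrease to $0$ in $k$.

Let $Y^n$ be adapted càdlàg processes starting at $0$. Write $1_{(\sigma,\tau]}\cdot Y=Y_{\tau\wedge\cdot}-Y_{\sigma\wedge\cdot}$. For $n\ge1$ and $k\ge0$ set
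$$Z^k=\sum_{j\ge1}1_{(\tau_{j-1,k},\tau_{j,k}]}\cdot Y^j,\qquad J_{n,k}=(\tau_{n-1,k+1},\tau_{n,k}],\qquad S^m=\sum_{n+k=m}1_{J_{n,k}}\cdot Z^{k+1}.\tag{1}$$
No measure enters (1). The following facts hold on every path.

**(F1)** The intervals $J_{n,k}$ with $n+k=m$ partition $(0,\tau_{m,0}]$. Indeed, the right endpoint of $J_{n,k}$ is the left endpoint of $J_{n+1,k-1}$.

**(F2)** On $J_{n,k}$, the process $Z^{k+1}$ follows only processes $Y^j$ with $j\ge n$. Also, $E^n_t<\varepsilon_k$ for $t<\tau_{n,k}$.

**(F3)** For fixed $k$ and $T$, the interval $J_{m-k,k}$ misses $[0,T]$ for all large $m$.

**(F4)** Fix $t>0$, and let $i_m(t)$ be the index of the process $Y^j$ that $S^m$ follows at time $t$. Then $i_m(t)\to\infty$.

To see (F4), suppose $t\in J_{n,k}$ with $n+k=m$, and $i_m(t)\le j$. Then $n\le j$, so $t\le\tau_{j,k+1}\le\tau_{j,m-j}$. This fails for large $m$.

**Lemma 1.** *Let $D^k$ be locally square-integrable martingales with $|\Delta D^k|\le2^{-k/2}$ and $d\langle D^k\rangle\le dC$, where $C$ is a continuous adapted increasing process. Put*
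$$w_k(T,\Lambda)=\sup\big\{|D^k_t-D^k_s|:\ s\le t\le T,\ \langle D^k\rangle_t-\langle D^k\rangle_s\le\Lambda2^{-k}\big\}.$$
*Then, almost surely, $\sum_kw_k(T,\Lambda)<\infty$ for all finite $T$ and $\Lambda$.*

*Proof.* By stopping, assume $C_T-C_0\le L$ for a constant $L$. Cut $[0,T]$ at the times when $\langle D^k\rangle$ first reaches the multiples of $2^{-k}$. This gives at most $L2^k+1$ cells. On each cell apply the Burkholder–Rosenthal inequality
$$\mathbb E\sup|N|^4\le c\big(\mathbb E\langle N\rangle_\infty^2+\mathbb E\sup|\Delta N|^4\big).$$
The largest oscillation $o_k$ of $D^k$ on a cell then satisfies $\mathbb Eo_k^4\le c'(L+1)2^{-k}$. Hence $\sum_k\mathbb Eo_k<\infty$. An interval in the definition of $w_k$ meets at most $\Lambda+2$ cells, so $w_k\le(\Lambda+2)o_k$. ∎

**Proposition 2.** *Let $(E^n)$ be a continuous gauge and let $\varepsilon_k=2^{-k}$. Suppose that under $P$ we have $Y-Y^n=M^n+A^n$, all processes starting at $0$, where:*

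- *$M^n$ is a continuous local martingale with $d\langle M^n\rangle\le dE^n$;*
- *$|dA^n|\le g^n\,dB$ for a finite increasing process $B$ and uniformly bounded measurable processes $g^n$ that tend to $0$ pointwise.*

*Then $S^m\to Y$ locally uniformly, $P$-a.s.*

*Proof.* The martingale part of $Y-Z^{k+1}$ is
$$D^k=\sum_j1_{(\tau_{j-1,k+1},\tau_{j,k+1}]}\cdot M^j,$$
and $d\langle D^k\rangle\le dE^1$. By (F2), $d\langle D^k\rangle\le dE^n$ on $J_{n,k}$, so $\langle D^k\rangle$ increases by at most $2^{-k}$ there.

Once $\tau_{m,0}\ge T$, (F1) gives
$$\sup_{t\le T}|Y_t-S^m_t|\le\sum_{k<m}w_k(T,1)\,1_{\{J_{m-k,k}\cap[0,T]\ne\emptyset\}}+\int_{(0,T]}g_t^{i_m(t)}\,dB_t .$$
Both terms tend to $0$ by dominated convergence. For the sum use Lemma 1 and (F3), and for the integral use (F4). ∎

## 3. Continuous integrators

**Proof of Theorem B.** Fix a path and change time by $u=Q_t$. Then $H$ becomes a function $h\in L^2[0,Q_T]$ for every $T$. For $u\in(i2^{-n},(i+1)2^{-n}]$ with $i\ge1$, the process $H^n$ becomes the average of $h$ over $((i-1)2^{-n},i2^{-n}]$.

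These averages converge to $h$ at its Lebesgue points. They are bounded by a constant times the Hardy–Littlewood maximal function of $h1_{[0,Q_T]}$, which lies in $L^2$. Thus $(E^n)$ is a continuous gauge. Apply Proposition 2 with $Y^n=H^n\cdot X$, $Y=H\cdot X$ and $A^n=0$. In this case $S^m=L^m\cdot X$. ∎

**Proof of Theorem A.** Let $\mathcal P$ be the family of measures in the statement. Let $\mathcal N$ consist of the sets in $\mathcal F$ that are null for every $P\in\mathcal P$. We first work in the filtration $\mathcal G_t=\bigcap_{s>t}\sigma(\mathcal F_s,\mathcal N)$, in which processes may be redefined on sets in $\mathcal N$.

By [4], there is one continuous $\mathcal G$-adapted matrix process $[X]$ that is the quadratic covariation under every $P\in\mathcal P$. Put $V_t=t+\operatorname{tr}[X]_t$. Let $c=d[X]/dV$ be the limit of the difference quotients over $[t-1/n,t]$, and $0$ where this limit does not exist.

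*Step 1: bounded integrands.* Let $\mathcal H$ be the vector space of bounded predictable $K$ whose integrals have a continuous $\mathcal G$-adapted aggregator over $\mathcal P$. It contains the constant and the elementary integrands.

Suppose that $K^n\in\mathcal H$ are uniformly bounded, have aggregators $Y^n$, and converge pointwise to $K$. Put
$$g^n=2^{-n}+\sup_{j\ge n}|K^j-K|,\qquad E^n=\int_0^\cdot(g^n)^2\,dV.\tag{2}$$
This is a continuous gauge, and it does not depend on $P$.

Under $P\in\mathcal P$, take the canonical decomposition $X=X_0+M+A$. Proposition 2 applies with $M^n=(K-K^n)\cdot M$, $A^n=(K-K^n)\cdot A$, and $B$ the variation of $A$. So the processes $S^m$ converge locally uniformly outside a set in $\mathcal N$, and their limit aggregates $K\cdot X$. Hence $K\in\mathcal H$.

By the monotone class theorem, applied to each coordinate, $\mathcal H$ contains all bounded predictable processes.

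*Step 2: general $H$.* Let $Y^n$ aggregate the integral of $H1_{\{|H|\le n\}}$, and set
$$g^n=1_{\{|H|>n\}},\qquad E^n_t=2^{-n}t+\int_0^tg^nH^\top cH\,dV .$$
Integrability of $H$ under $P$ means that $\int H^\top cH\,dV$ and $B=\int|H^\top dA|$ are a.s. finite. So $(E^n)$ is a gauge after modification on a set in $\mathcal N$. Proposition 2 yields a continuous $\mathcal G$-adapted aggregator $Y$.

*Step 3: the original filtration.* Choose $\mathcal F_{i2^{-n}}$-measurable variables $\xi_{n,i}$ that equal $Y_{(i-1)2^{-n}}$ outside a set in $\mathcal N$. Define
$$I=\lim_n\sum_{i\ge1}\xi_{n,i}1_{(i2^{-n},(i+1)2^{-n}]},$$
with value $0$ where the limit does not exist. Then $I$ is predictable for $(\mathcal F_t)$, and $I=Y_-=Y$ outside a set in $\mathcal N$. ∎

One consequence is a functional Itô decomposition that needs no regularity in the path variable.

**Corollary 3.** *Let $\mathcal P$ be any family of measures under which $X$ is a continuous local martingale. Let $F$ be an adapted càdlàg process that is a semimartingale under each $P\in\mathcal P$. There are processes $Z,I,R$, independent of $P$ and with $Z$ predictable, such that under each $P\in\mathcal P$*
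$$F=F_0+I+R,\qquad I=(Z\cdot X)^P,\qquad[R,X]=0 .$$
*If $F=F_0+(Z^P\cdot X)^P-K^P$ with $K^P$ of finite variation, then $K^P=-R$, $P$-a.s.*

*Proof.* By [4] and Step 3, the brackets $[X]$ and $[F,X]$ have predictable versions common to all $P$. Define $c=d[X]/dV$ and $b=d[F,X]/dV$ by left difference quotients. Put $Z=c^+b$, where $c^+$ is the pseudoinverse.

Under $P$, let $Z^P\cdot X$ be the Kunita–Watanabe projection on $X$ of the continuous martingale part of $F$. Then $b=cZ^P$, so $c(Z-Z^P)=0$ $dV$-a.e. Hence $Z$ is integrable and $Z\cdot X=Z^P\cdot X$. Take $I$ from Theorem A and $R=F-F_0-I$. ∎

The last assertion of the corollary is the aggregation needed in second-order BSDEs and robust superhedging. Likewise, $\int\hat a^{-1/2}dX$ with $\hat a=d[X]/dt$ is now one Borel functional. It is a Brownian motion under every measure in the class $\overline{\mathcal P}_W$ of [14], with no separability assumption.

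**Remark.** On Skorokhod space, replace $I_t$ by $I_{g_t}+H_t^\top\Delta X_t$, where $g_t=\inf\{s\le t:X\text{ is constant on }[s,t)\}$. This is still an aggregator, because the integral is constant on intervals where $X$ is. At every continuous path and every $t>0$, its Dupire derivatives are $\partial_0I=0$, $\nabla I=H$ and $\nabla^2I=0$. Thus the identity "causal derivative inverts pathwise integral" of [9] holds at continuous paths for all predictable integrands.

## 4. Jumps: proof of Theorem C(1)

Choose $1\le R_k\uparrow\infty$ with $\psi(R_k)\ge2^k$, and let $\varepsilon_k=2^{-k}/R_k$. We repeat Step 1 with càdlàg aggregators. The process $V_t=t+\operatorname{tr}[X]_t$ now includes the squared jumps.

Let $K^n\to K$ as in Step 1, with $g^n\le G$ for a constant $G$. Use the gauge (2) and form $S^m$ by (1). At each of the finitely many times $\tau_{n,k}$ with $n+k=m$, replace the jump of $S^m$ by $K^\top\Delta X$. None of this involves a measure. It suffices to show that $S^m\to Y=(K\cdot X)^P$ locally uniformly, a.s., under each $P$ in the family.

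Write $X=X_0+M+A$ with $A$ of finite variation, choosing $M$ as follows. If the jumps are summable, take $M=X^c$ and put $\gamma=0$ below. Otherwise take $M=X^c+(x1_{\{|x|\le1\}})*(\mu^X-\nu)$. In both cases $M$ is quasi-left-continuous, and
$$|\Delta M|\le|\Delta X|,\qquad d\operatorname{tr}\langle M\rangle\le d\operatorname{tr}\langle X^c\rangle+\gamma\,dt .$$

After the correction of the jumps, $Y-S^m$ moves on $(0,\tau_{m,0}]$ only in the interiors $J^\circ_{n,k}$. The contribution of $A$ tends to $0$ by (F4), as before.

Let $D^k$ be the contribution of $M$ to $Y-Z^{k+1}$. By (F2), on $J^\circ_{n,k}\cap[0,T]$ we have $|\Delta D^k|^2\le\varepsilon_k\le2^{-k}$. Splitting according to whether $\gamma\le R_k$, we see that $\langle D^k\rangle$ increases on this set by at most
$$\varepsilon_k+R_k\varepsilon_k+G^22^{-k}\int_0^T\gamma\psi(\gamma)\,dt\le\Lambda2^{-k}.$$
Here $\Lambda$ is a finite random variable that does not depend on $n$ or $k$.

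Write $D^k=\tilde D^k+\hat D^k$, where $\hat D^k$ is the compensated sum of the jumps of absolute size greater than $2^{-k/2}$. The compensator is continuous, so Lemma 1 applies to $\tilde D^k$. On $J^\circ_{n,k}$, the process $\hat D^k$ moves only through its compensator, whose variation is at most $2^{k/2}d\langle D^k\rangle$.

The martingale error on $J^\circ_{n,k}\cap[0,T]$ is therefore at most $w_k(T,\Lambda)+\Lambda2^{-k/2}$, with $w_k$ formed from $\tilde D^k$. This bound is summable in $k$, and (F3) gives the convergence.

The monotone class theorem now provides a càdlàg $\mathcal G$-adapted aggregator $Y$ for $H$. Step 3 gives a predictable version of $Y_-$. Adding $H^\top\Delta X$ gives the optional aggregator. ∎

## 5. Jumps: proof of Theorem C(2)

We construct a finitely additive random series $x_1+x_2+\cdots$ of step paths. The paths tend to zero uniformly, while their integrals stay near $+1,-1,+1,\dots$. Each of the two groupings
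$$(x_1+x_2)+(x_3+x_4)+\cdots,\qquad x_1+(x_2+x_3)+(x_4+x_5)+\cdots$$
can be imitated by a genuine martingale, closely enough to deceive a given Borel function. The two groupings give different integrals.

The regrouping is the Eilenberg swindle, and the tree in Lemma 6 is the binary search familiar from online learning [6]. The conclusion is analogous to Blackwell's theorem [2] that no Borel function identifies limits in probability.

### 5.1 Reduction to fixed jump times

Let $\mathbb T=(0,1)\cap(\mathbb Q\cup(\mathbb Q+\sqrt2))$. Call a square-integrable martingale on $[0,1]$ *thin* if $X=\sum_{q\in\mathbb T}\Delta X_q1_{[q,1]}$ in $L^2$. For such $X$ put $\phi(X)=\sum_{q\in\mathbb T\cap\mathbb Q}\Delta X_q$, an orthogonal sum in $L^2$.

**Proposition 4.** *No Borel function $F:D[0,1]\to\mathbb R$ satisfies $F(X)=\phi(X)$ a.s. for all thin martingales $X$.*

This implies Theorem C(2), as follows. Choose disjoint intervals $O_q=(a_q,b_q)\subset(0,1)$, $q\in\mathbb T$, of total length one and ordered like $\mathbb T$. Let $O=\bigcup_{q\in\mathbb T\cap\mathbb Q}O_q$.

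Given a thin $X$, take $u_q$ uniform on $O_q$, independent of each other and of $X$. Put $Y=\sum_q\Delta X_q1_{[u_q,1]}$. This is a square-integrable martingale in the filtration that reveals $u_q$ and $\Delta X_q$ at time $u_q$. Its predictable bracket has the density
$$\sum_q\mathbb E\big[(\Delta X_q)^2\mid\Delta X_r,\ r<q\big]\,\frac{1_{(a_q,u_q]}(t)}{b_q-t}.$$
Absolute continuity persists in the natural filtration of $Y$. Moreover, $\int_0^11_O\,dY=\phi(X)$.

The value $Y_t$ is the limit of $X_q$ as $q$ increases through $\{q:u_q\le t\}$. So $Y=Y(X,u)$ for a fixed Borel map. If some $F$ computed $\int_0^11_O\,dY$ for all these $Y$, then by Fubini's theorem the Borel function
$$x\mapsto\tan\mathbb E_u\arctan F(Y(x,u))$$
would contradict Proposition 4.

### 5.2 Means

A *mean* on a set is a finitely additive probability on all its subsets, viewed as a functional on bounded functions. The means form a weak\* compact convex set. In this section, a *law* is a finitely supported mean.

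"Draw $x$ from $\mu$, then $y$ from $\nu_x$" denotes the iterated integral $\int\mu(dx)\int\nu_x(dy)$. The order of the draws matters, although finite sums commute with integrals. On an abelian group, define the convolution
$$(\mu\nu)(f)=\int\mu(dx)\int\nu(dy)\,f(x+y).$$
It is associative, affine in each factor, and continuous in the left factor. Taking the image under a map, or under a kernel whose values are laws, is also continuous. We need one further fact.

**(M)** If each $\mu_i$ lies in the closure of a set $\mathcal L_i$ of laws, then the ordered product $\mu_1\otimes\dots\otimes\mu_n$ lies in the closure of the set of products of laws from the $\mathcal L_i$.

To see this, approximate the factors one at a time from the left. The product is continuous in a factor once all the factors to its left are laws.

Let $\Gamma$ be the group of paths $x=\sum_{q\in\mathbb T}x_q1_{[q,1]}$ with finitely many jumps. Write $\|x\|_\infty$ for the supremum norm of the path, $\|x\|_1=\sum_q|x_q|$, and $\phi(x)=\sum_{q\in\mathbb Q}x_q$.

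Let $\mathcal M_\varepsilon$ be the convex set of martingale laws on $\Gamma$ with $\mathbb E\,x(1)^2\le\varepsilon$. Let $\tilde{\mathcal M}_\varepsilon$ be the set of laws of pairs $(c,w)\in\Gamma^2$ for which the conditional law of $w$ given $c$ lies in $\mathcal M_\varepsilon$. Put
$$\mathcal S_\varepsilon=\operatorname{cl}\mathcal M_\varepsilon,\qquad\mathcal S=\bigcap_{\varepsilon>0}\mathcal S_\varepsilon,\qquad\tilde{\mathcal S}=\bigcap_{\varepsilon>0}\operatorname{cl}\tilde{\mathcal M}_\varepsilon .$$

Sums of independent martingales are martingales. So, by (M), both $\mathcal S$ and $\tilde{\mathcal S}$ are compact convex semigroups containing $\delta_0$. The $w$-marginal of an element of $\tilde{\mathcal S}$ lies in $\mathcal S$, and $\tilde{\mathcal S}$ is stable under law-valued kernels that act on $c$ alone.

For a mean $\mu$ on $\Gamma^2$, let $\bar\mu$ be its image under $(c,w)\mapsto c+w$. This operation respects convolution.

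**Lemma 5.** *There is $p\in\mathcal S$ with $psp=p$ for all $s\in\mathcal S$. In particular, $pp=p$.*

*Proof.* This is a standard argument for compact affine semigroups. Take a minimal nonempty closed set $\mathcal L\subset\mathcal S$ with $\mathcal S\mathcal L\subset\mathcal L$. For $x\in\mathcal L$, minimality gives $\mathcal L=\mathcal Sx$, so $\mathcal L$ is convex.

The continuous affine map $y\mapsto yx$ of $\mathcal L$ has a fixed point, by the Markov–Kakutani theorem. Its fixed points form a closed left ideal, so they make up all of $\mathcal L$. Thus $yx=y$ for all $x,y\in\mathcal L$. Now take any $p\in\mathcal L$, and put $y=p$ and $x=sp$. ∎

Fix such a $p$, and let $\tilde p=\delta_0\otimes p\in\tilde{\mathcal S}$.

### 5.3 Compensation by larger jumps

A *signed interval* is an interval $J=(a,b]\subset(0,1]$ together with a sign. Its signed length is $\ell(J)=\pm|J|$. For $c\in\Gamma$ with all its jumps in $J$, put
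$$\rho_J(c)=1\wedge\Big(\|c\|_\infty+|\phi(c)-\ell(J)|+(\|c\|_1-2|J|)^+\Big).$$
For all other $c$, put $\rho_J(c)=1$. Define
$$\mathcal K(J)=\Big\{\mu\in\tilde{\mathcal S}:\int\rho_J(c)\,d\mu=0\Big\}.$$
This set is compact, and it is nonempty. Indeed, let $c^n$ have $2n$ jumps in $J$, alternately $\ell(J)/n$ at a rational time and $-\ell(J)/n$ at an irrational time. Any cluster point of $\delta_{(c^n,0)}$ lies in $\mathcal K(J)$.

A *datum* for $J$ is a tuple $\alpha=(n;\mu_1,\dots,\mu_R)$ with $n\ge4$, $R=n^2$ and $\mu_r\in\mathcal K(J_r)$. Here $J_1,\dots,J_R$ are the consecutive equal parts of $J$, each carrying the sign **opposite** to that of $J$. Put $\eta=|J|/n$ and $\theta=3/n$.

Call $c$ *$r$-small* if its jumps lie in $J_r$ and $\|c\|_1\le3|J_r|$. This has $\mu_r$-probability one. In the kernels below, a path that is not $r$-small is first replaced by $0$.

For an $r$-small $c$, define a random path $\xi$ as follows. Independently for each $q$, let $\xi_q=-\eta\operatorname{sgn}c_q$ with probability $|c_q|/\eta$, and $\xi_q=0$ otherwise. Then
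$$c+\xi\ \text{ has independent centred jumps, of total variance at most }\eta\|c\|_1.\tag{3}$$
Also $\mathbb P(\xi\ne0)\le\theta$. Using an extra coin, define a *mark* $b\in\{0,1\}$ such that $b=1$ whenever $\xi\neq0$, and $\mathbb P(b=1)=\theta$ exactly.

Define $\mu_r^*\in\tilde{\mathcal S}$ by drawing $(c,w)$ from $\mu_r$, then drawing $\xi$ conditionally on $b=1$, and returning $(c+\xi,w)$. For $A\subset\{1,\dots,R\}$ put
$$\pi(A)=\theta^{|A|}(1-\theta)^{R-|A|},\qquad U(\alpha,A)=\tilde p\prod_{r\in A}^{\uparrow}(\mu^*_r\,\tilde p),\qquad\Phi(\alpha)=\sum_A\pi(A)\,U(\alpha,A)\in\tilde{\mathcal S}.$$
An arrow indicates whether the factors are taken in increasing or decreasing order of $r$.

**Lemma 6.** *There is an absolute constant $C$ such that, for every datum $\alpha$ for $J$:*

(a) $\displaystyle\int\rho_J(c)\,d\Phi(\alpha)\le Cn^{-1/2}$;

(b) $\displaystyle\sum_A\pi(A)\,\bar U(\alpha,A)\prod_{r\notin A}^{\downarrow}(\bar\mu_r\,p)\ \in\ \mathcal S_{4/n}$.

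*Proof.* (a) The probability of a mark does not depend on $c$. So the first coordinate of $\Phi(\alpha)$ can be generated by drawing $c_1,\dots,c_R$ in order, then drawing independent pairs $(\xi_r,b_r)$, and returning
$$c'=\sum_r(\xi_r+b_rc_r)=-\sum_rc_r+\sum_r(c_r+\xi_r)+\sum_rb_rc_r .$$
Fix $r$-small paths $c_r$. We have three estimates.

- By (3), $\sum_r(c_r+\xi_r)$ has variance at most $3/n$. So its supremum norm and the absolute value of its $\phi$ have expectation $O(n^{-1/2})$.
- We have $\mathbb E\|\sum_rb_rc_r\|_1\le3\theta$.
- The variable $\sum_r\|\xi_r\|_1$ has expectation $\sum_r\|c_r\|_1$ and variance at most $3/n$.

Since $\sum_r\ell(J_r)=-\ell(J)$, it follows that
$$\mathbb E\rho_J(c')\le\sum_r\rho_{J_r}(c_r)+Cn^{-1/2}.$$
Integrating over the $c_r$ proves (a).

(b) Consider the binary words of length at most $R$. Order them so that each word $v$ comes after all words beginning with $v0$ and before all words beginning with $v1$. Leaves (words of length $R$) then alternate with inner words, and both ends of the order are leaves.

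In this order, draw a pair $(c_v,w_v)$ for each word $v$. Use $\mu_r$ if $v$ has length $r-1<R$, and use $\tilde p$ if $v$ is a leaf.

Next, walk down the tree from the empty word $v_1$. At $v_r$, generate $(\xi_r,b_r)$ from $c_{v_r}$ and move to $v_{r+1}=v_rb_r$. Return
$$z=\sum_{r=1}^R(c_{v_r}+\xi_r)+\sum_{\text{all }v}w_v .$$

We first identify the distribution of $z$. The set $A=\{r:b_r=1\}$ has law $\pi$, whatever pairs were drawn. Fix $A$. A visited word with mark $1$ precedes all later visited words in the order, and one with mark $0$ follows them. So the visited inner words appear as follows: first those with $r\in A$, in increasing order, then those with $r\notin A$, in decreasing order. They contribute the convolution factors $\bar\mu_r^*$ and $\bar\mu_r$ respectively.

The remaining words form runs that begin and end with a leaf. Each run contributes a factor $ps_1ps_2\cdots p$ with $s_i\in\mathcal S$, and this equals $p$ by Lemma 5. Hence the distribution of $z$ is the mean in (b).

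Now replace the mean at each word by a law in $\tilde{\mathcal M}_\delta$, and condition on all the $c_v$. The word $v_r$ is determined by the randomness used on the earlier intervals $J_1,\dots,J_{r-1}$. So, by (3), the first sum in $z$ is a martingale of variance at most $3/n$. The $w_v$ are martingales, independent of that sum and of each other.

If $2^{R+1}\delta\le1/n$, the law of $z$ therefore lies in $\mathcal M_{4/n}$. By (M) and the continuity of images under kernels, (b) follows. ∎

**Lemma 7.** *There are nonempty sets $\mathcal C(J)\subset\mathcal K(J)$ with the following property. For each $\mu\in\mathcal C(J)$ there is an ultrafilter $\mathcal U_{J,\mu}$, on the set of data for $J$ with all $\mu_r\in\mathcal C(J_r)$, along which $n\to\infty$ and $\Phi(\alpha)\to\mu$. In particular, $\bar\mu p=\bar\mu$.*

*Proof.* For a family $\mathcal C$ of nonempty closed sets $\mathcal C(J)\subset\mathcal K(J)$, define
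$$\mathcal C'(J)=\bigcap_N\operatorname{cl}\{\Phi(\alpha):\ n\ge N,\ \mu_r\in\mathcal C(J_r)\text{ for all }r\}.$$
These sets are nonempty by compactness, and they are contained in $\mathcal K(J)$ by Lemma 6(a). The operation $\mathcal C\mapsto\mathcal C'$ is monotone.

By compactness and Zorn's lemma, there is a minimal family with $\mathcal C'\subset\mathcal C$. Since $\mathcal C''\subset\mathcal C'$, minimality gives $\mathcal C'=\mathcal C$.

For $\mu\in\mathcal C(J)$, consider the sets of such data with $n\ge N$ and $\Phi(\alpha)\in W$, where $N$ is an integer and $W$ is a neighbourhood of $\mu$. They have the finite intersection property, so they extend to an ultrafilter. Finally, the identity $\bar\Phi(\alpha)p=\bar\Phi(\alpha)$ passes to the limit, by continuity in the left factor. ∎

### 5.4 A chain whose consecutive terms compensate each other

A *list* $L$ is a finite sequence of pairs $(J,\mu)$ with $\mu\in\mathcal C(J)$. Let $\ell(L)$ be the sum of the signed lengths, and let $\Pi(L)$ be the ordered convolution of the means $\bar\mu$.

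From a list $L=((J^1,\mu^1),\dots,(J^l,\mu^l))$ we generate a path $x$ and a new list $L'$ as follows.

1. Draw $y_0$ from $p$.
2. For $i=1,\dots,l$ in turn, draw a datum $\alpha_i$ from $\mathcal U_{J^i,\mu^i}$, viewed as a mean. Then draw $A_i$ from its law $\pi$, and $y_i$ from $\bar U(\alpha_i,A_i)$.
3. Let $L(\alpha,A)$ denote the list of the pairs $(J_r,\mu_r)$ with $r\notin A$, in decreasing order of $r$. Return $x=y_0+\dots+y_l$ and the concatenation
$$L'=L(\alpha_l,A_l)\cdots L(\alpha_1,A_1).$$

**Lemma 8.** *For every list $L$:*

(a) *for each $\delta>0$, with probability one,*
$$\|x\|_\infty\le\delta,\qquad|\phi(x)-\ell(L)|\le\delta,\qquad|\ell(L')+\ell(L)|\le\delta;$$

(b) *if $x'$ is generated in turn from $L'$, then $x+x'$ has distribution $p$.*

*Proof.* By Lemma 7, $x$ has distribution $p\,\Pi(L)$.

(a) Under any mean in $\mathcal S$, both $\|w\|_\infty$ and $|\phi(w)|$ exceed a given positive number with probability zero. This follows from Doob's inequality and the orthogonality of the jumps. Together with the definition of $\mathcal K(J)$, it gives the first two inequalities.

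For the third, note that $\ell(L(\alpha,A))=-(1-|A|/R)\,\ell(J)$. The fraction $|A|/R$ has expectation $3/n$, which tends to $0$ along the ultrafilter.

(b) Put $s_{l+1}=p$. For $i=l,\dots,1$ put
$$s_i=\int\mathcal U_{J^i,\mu^i}(d\alpha)\sum_A\pi(A)\ \bar U(\alpha,A)\,s_{i+1}\,\Pi(L(\alpha,A)).$$
Given $L'$, the path $x'$ has distribution $p\,\Pi(L')$. Writing out the iterated integrals therefore shows that $x+x'$ has distribution $ps_1$.

We prove by downward induction that $s_i\in\mathcal S$ and $s_ip=s_i$. Assume this for $s_{i+1}$. Since $\bar U=\bar Up$, Lemma 5 gives
$$\bar Us_{i+1}=\bar U\,ps_{i+1}p=\bar U.$$
By Lemma 7, $\Pi(L(\alpha,A))=\prod^\downarrow_{r\notin A}(\bar\mu_rp)$. So the integrand defining $s_i$ is the mean in Lemma 6(b). It lies in $\mathcal S_{4/n}$ and is unchanged by right multiplication by $p$. Since $n\to\infty$ along the ultrafilter, the induction step follows.

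Finally, $ps_1=ps_1p=p$. ∎

### 5.5 Proof of Proposition 4

We use the following result.

**Theorem (Purves and Sudderth [12]).** *Let $\mathsf E$ be any nonempty discrete space. Suppose a mean $\sigma_h$ on $\mathsf E$ is given for every finite sequence $h$ in $\mathsf E$. Then there are finitely additive probabilities $\sigma[h]$ on the Borel sets of the product space $\mathsf E^{\mathbb N}$ that are inner regular with respect to closed sets and satisfy*
$$\sigma[h](B)=\int\sigma[he]\big(\{y:ey\in B\}\big)\,\sigma_h(de).$$

Let $\mathsf E$ be the set of pairs $(x,L)$. Fix a list $L_0$ with one entry, whose interval is $(0,1]$ with positive sign. Let $\sigma_h$ be the transition of §5.4 from the last list in $h$, or from $L_0$ if $h$ is empty.

Call a finite or infinite sequence $(x_i,L_i)_{i\ge1}$ *regular* if at each step $i$ the inequalities of Lemma 8(a) hold with $\delta=2^{-i-2}$. On an infinite regular sequence,
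$$\|x_i\|_\infty\to0\qquad\text{and}\qquad|\phi(x_i)|\ge\tfrac12\ \text{ for all }i.\tag{4}$$

Suppose that a Borel function $F$ satisfies $F(X)=\phi(X)$ a.s. for all thin martingales. Let $B\subset\mathsf E^{\mathbb N}$ be the Borel set of sequences for which $\sum_ix_i$ converges uniformly and
$$F\Big(\sum_ix_i\Big)=\lim_k\phi(x_1+\dots+x_{2k}).$$
By inner regularity, there is a closed set $G$ with $\sigma[\emptyset](G)>0$ that is contained either in $B$ or in its complement.

Put $v(h)=\sigma[h](\{y:hy\in G\})$ for regular $h$, and $v(h)=0$ otherwise. Then $v(\emptyset)>0$, and Lemma 8(a) gives
$$v(h)=\int v(he)\,\sigma_h(de).\tag{5}$$
If $v$ is positive on infinitely many initial segments of a sequence, then that sequence is regular and belongs to $G$.

**Claim.** *Let $v(h)>0$. On an ordinary, countably additive probability space there is a random infinite continuation of $h$ with two properties.*

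- *The sums $z_1,z_2,\dots$ of its successive pairs of new paths are independent, and $z_k$ has a law in $\mathcal M_{4^{-k}}$.*
- *With positive probability, the whole sequence is regular and belongs to $G$.*

*Proof.* Choose $\delta_k>0$ with $2\sum_k\delta_k<v(h)$. Suppose that $k-1$ pairs have been added, and that only finitely many histories $g$ are possible. For each of them define
$$f_g(z)=\sup\{v(gee'):\ \text{the paths in }e\text{ and }e'\text{ sum to }z\}.$$
By (5) and Lemma 8(b), $p(f_g)\ge v(g)$.

The mean $p$ is the same for every $g$, and it lies in the closure of $\mathcal M_{4^{-k}}$. So a single law $\lambda_k\in\mathcal M_{4^{-k}}$ satisfies $\lambda_k(f_g)\ge v(g)-\delta_k$ for all these $g$. Draw $z_k$ from $\lambda_k$, independently of the past. Append a pair $e,e'$, chosen as a function of $(g,z_k)$, whose paths sum to $z_k$ and which attains $f_g(z_k)$ within $\delta_k$. Again only finitely many histories are possible.

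At every stage, the expectation of $v$ is at least $v(h)-2\sum_k\delta_k>0$. Since $v\le1$, with positive probability $v$ is positive at infinitely many stages. This proves the claim. ∎

In the claim, $Z=\sum_kz_k$ converges uniformly, both a.s. and in $L^2$. It is a thin martingale, and $\phi(Z)=\sum_k\phi(z_k)$ a.s.

*Case 1: $G\cap B=\emptyset$.* Apply the claim with $h$ empty. On its event of positive probability, (4) shows that $\sum_ix_i$ converges uniformly to $Z$. Moreover, almost surely,
$$F(Z)=\phi(Z)=\lim_k\phi(x_1+\dots+x_{2k}).$$
So with positive probability the sequence lies in both $G$ and $B$. This is a contradiction.

*Case 2: $G\subset B$.* By (5), there is a history $h=(x_1,L_1)$ of length one with $v(h)>0$. Apply the claim to $h$.

Multiply the finitely many jumps of $x_1$ by independent fair signs, independent of $Z$, and call the result $\tilde x_1$. Then $\tilde x_1+Z$ is a thin martingale, and $\tilde x_1=x_1$ with positive probability. By independence, almost surely,
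$$F(x_1+Z)=\phi(x_1)+\phi(Z)=\lim_k\phi(x_1+\dots+x_{2k+1}).$$
With positive probability the sequence is also regular and lies in $B$. On that event $\sum_ix_i=x_1+Z$, so the even and odd partial sums of $\sum_i\phi(x_i)$ have the same limit. Hence $\phi(x_{2k+1})\to0$, which contradicts (4).

This proves Proposition 4, and with it Theorem C. ∎
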